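\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{Near-Optimal Algorithms for the Secretary Problem\\ with an Additive Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary problem with an additive gap, the algorithm is told the difference $c=w_1-w_k$ between the largest and the $k$-th largest weight. Braun and Sarkar showed that this raises the competitive ratio from $1/e$ to at least $0.4$, and stated that no algorithm can exceed $0.5736$. We study the question they left open:

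\medskip
\emph{What is the best competitive ratio that an additive gap allows?}
\medskip

We give a simple $0.65$-competitive algorithm that works for every gap and does not need $k$. In particular, the stated bound of $0.5736$ does not hold. Next, for every $\varepsilon>0$, with or without knowledge of $k$, we construct an algorithm whose ratio is within $\varepsilon$ of the optimum. It comes from a finite linear program that also certifies the matching hardness result. Finally, we prove that no algorithm is $0.721$-competitive for $k=2$.
\end{abstract}

\section{Introduction}

In the secretary problem, adversarial weights $w_1\ge\dots\ge w_n\ge0$ arrive in random order. We may accept one of them, at the moment it arrives, and we want to maximize the expected accepted weight. The best possible guarantee is $w_1/e$ \cite{Lin,Dyn}.

Braun and Sarkar \cite{BS} asked how little advice is enough to do better, and proposed the \emph{additive gap} $c=w_1-w_k$. Their main theorem gives the competitive ratio
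\[
\max\Bigl(0.4,\ \tfrac12(k+1)^{-1/k}\Bigr)
\]
when $c$ and $k$ are known. This is below $1/2$ for every $k$. Without $k$ they obtain $0.4$. To our knowledge, these guarantees have not been improved since. Their first open problem asks for a better algorithm or a matching hardness result.

\subsection{Our Results and Techniques}

We prove three results. The first, in Section~\ref{sec:alg}, improves the guarantee for all $k$ at once.

\begin{theorem*}[Theorem~\ref{thm:main}, simplified form]
There is an online algorithm that is given $c=w_1-w_k$ for some unknown $k\ge2$ and achieves $\E[\ALG]\ge0.65\,w_1$. It is deterministic apart from breaking ties between equal weights.
\end{theorem*}

Section~\ref{sec:lp} brings algorithms and hardness within an arbitrarily small distance of each other.

\begin{theorem*}[Theorem~\ref{thm:lp}, simplified form]
For each known $k$, and also for unknown $k$, a finite linear program determines the optimal competitive ratio up to any $\varepsilon>0$ and yields an algorithm that is optimal up to $\varepsilon$.
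\end{theorem*}

This program has exponential size, and we have not solved it. Section~\ref{sec:hard} gives an explicit upper bound.

\begin{theorem*}[Theorem~\ref{thm:hard}, simplified form]
No algorithm is $0.721$-competitive, even if it knows that $k=2$.
\end{theorem*}

So the best ratio that holds for all gaps lies in $[0.65,0.721)$, whether or not $k$ is revealed. We do not obtain its exact value.

The algorithm of \cite{BS} uses the gap as a lower bound on $w_1$. We also use it as insurance. If the best element so far is the overall best, then some other element has weight within $c$ of it, and we can try to accept that one instead. The difficulty is that the number of such elements is unknown. We give a stopping rule that catches one of them with a prescribed probability $p$, whatever their number, and that stops late (Lemma~\ref{lem:rule}). Insurance has a price, because it also triggers when a better element is still to come. A hybrid argument splits the regret into one term per element (Lemma~\ref{lem:regret}). This lets us tune $p$ and the waiting time to the ratio between the current best weight and $c$.

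For the second result, the obstacles are that $n$ and the weights are unbounded and that the gap must be preserved exactly. We bound $n$ by sampling. We then round the weights and group the large ones into randomly shifted blocks. By Ramsey's theorem, only the order of these blocks matters.

\subsection{Additional Related Work}

\emph{The two-best secretary problem.} From relative ranks alone, one of the two best elements can be selected with probability about $0.5736$, and this is optimal \cite{GM,BJS,CCJ}. It is inferred in \cite[Section~1.2]{BS} that the same upper bound holds for the gap $w_1-w_2=0$. However, that bound concerns algorithms that see only a strict ranking, whereas an algorithm that sees weights can recognize ties. Theorem~\ref{thm:main} shows that the inference fails. The algorithmic results of \cite{BS} are unaffected.

\emph{Secretaries with ties.} Garrod, Kubicki and Morayne \cite{GKM} and Vardi \cite{Var} study instances in which every weight occurs exactly twice. The idea of waiting for a second copy of the current best comes from their work. In our setting the multiplicities are adversarial and the copies are only approximate.

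\emph{Advice and techniques.} Other kinds of advice for secretaries are studied in \cite{AGKK,DLLV,FY}. Linear programs for secretary problems go back to Buchbinder, Jain and Singh \cite{BJS}. Like the program of Balkanski et al.\ \cite{BCGY} for ordinal problems with fixed $n$, ours has one variable per history. Our contribution there is the reduction to a finite game. The use of Ramsey's theorem to remove numerical information follows \cite{MSM,CDFS}. Mahdian et al.\ \cite{MMSWW} study additive regret. They also accept best-so-far elements against a falling price, and they prove hardness by solving the Bayesian problem for an explicit prior.

\section{Preliminaries}

Element $i$ has weight $w_i$ and arrives at time $t_i$, where the $t_i$ are independent and uniform on $[0,1]$. The algorithm sees weights and arrival times. It does not know $n$ unless we say so. It is \emph{$\rho$-competitive} if $\E[\ALG]\ge\rho\,w_1$ on all instances that agree with its advice. We assume $w_1>0$.

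Our algorithms break ties between equal weights using independent random priorities. We condition on the priorities and number the elements from best to worst in the resulting strict order. We write $x_+=\max(x,0)$, and $\bar x_j=(x_1+\dots+x_j)/j$ for a sequence $(x_i)$.

\section{Knowing an Exact Gap}\label{sec:alg}

As in \cite{BS}, we ignore all elements of weight less than $c$. Let $1,\dots,\ell$ be the remaining ones. The \emph{excess} of element $i$ is $v_i=w_i/c-1$, with $v_i=\infty$ if $c=0$. The \emph{leader} is the best element seen so far. The \emph{followers} of $i$ are the elements $j$ with $i<j\le\ell$ and $w_j\ge w_i-c$. They may arrive before or after $i$. Define
\[
\theta(v)=0.35-0.062\min(v,1),\qquad
p(v)=\begin{cases}v(6-v)/9&0\le v\le1,\\ (4+v)/9&1\le v\le2,\\ 2/3&v\ge2.\end{cases}
\]

\begin{algorithm}[h]
\caption{Leaders and Followers}\label{alg:main}
\begin{algorithmic}
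\STATE \textbf{Input:} Gap $c$
\STATE When an element of weight at least $c$ arrives at time $t$, let $i$ be the updated leader.
\STATE \quad If the element is $i$: accept it if $t\ge\theta(v_i)$.
\STATE \quad If it is a follower of $i$: let $t_0\le t$ be the earliest arrival time of a follower of $i$,
\STATE \qquad and accept it if $p(v_i)\,t_0+(1-p(v_i))\,t\ge1-p(v_i)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
If $w_1-w_2\le c\le w_1$, then Algorithm~\ref{alg:main} achieves $\E[\ALG]\ge0.65\,w_1$. In particular, this holds whenever $c=w_1-w_k$ for some $k\ge2$.
\end{theorem}

The proof uses three lemmas. The first describes the rule for followers.

\begin{lemma}\label{lem:rule}
Let $0\le p\le2/3$. Take $d\ge1$ independent uniform points in $[0,1]$ with minimum $t_0$. Let $T$ be the first point $t$ with $pt_0+(1-p)t\ge1-p$, and let $T=\infty$ if there is none. Then $T\ge1-p$, $\Pr[T<\infty]=p$, and for $i\ge2$,
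\[
\E\bigl[(1-T)_+^{i-1}\bigr]\le\mu_i(p):=\frac{p^i}{i}\Bigl(1+\frac{i-1}{i+1}(2p-1)_+\Bigr).
\]
\end{lemma}

The second lemma decomposes the regret. Put
\[
a_i(v)=\frac{(1-\theta(v))^i}{i},\qquad b_i(v)=\theta(v)\,\mu_i(p(v)).
\]

\begin{lemma}\label{lem:regret}
Let $\ell\ge2$, $w_1-w_2\le c$ and $x_i=\max(c,w_i-c)$. Then
\[
w_1-\E[\ALG]\le\theta(v_1)\bigl(w_1-p(v_1)x_1\bigr)+\sum_{i=2}^{\ell}\Bigl(a_i(v_i)(\bar w_{i-1}-w_i)+b_i(v_i)(\bar w_{i-1}-x_i)\Bigr).
\]
\end{lemma}

For $c=1$, the $i$-th summand equals $r_i(\bar v_{i-1},v_i)$, where
\[
r_i(m,v)=a_i(v)(m-v)+b_i(v)\bigl(m-(v-1)_+\bigr).
\]
The third lemma bounds the summands with $i\ge3$. Let $W$ be the piecewise linear function through the points
\[
(0,0),\quad(\tfrac12,\,0.0725),\quad(\tfrac32,\,0.224),\quad(\tfrac52,\,0.42),
\]
continued with slope $0.254$.

\begin{lemma}\label{lem:tail}
For all real $v_1\ge\dots\ge v_\ell\ge0$ with $\ell\ge2$:
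\begin{itemize}
\item[(i)] $\sum_{i=3}^\ell(a_i(2)+b_i(2))(\bar v_{i-1}-v_i)\le0.254\,\bar v_2$;
\item[(ii)] $\sum_{i=3}^\ell r_i(\bar v_{i-1},v_i)\le W(\bar v_2)$.
\end{itemize}
\end{lemma}

Lemma~\ref{lem:tail} is a calculation, carried out in Appendix~\ref{app}. We prove the other two here.

\begin{proof}[Proof of Lemma~\ref{lem:rule}]
The case $p=0$ is trivial, so let $p>0$. Since $t_0\le T$, we have $T\ge1-p$. Condition on a given point being at $1-x$, where $0\le x\le p$. This point is $T$ in two disjoint cases.
\begin{itemize}
\item All other points are later. This has probability $x^{d-1}$.
\item The minimum $t_0$ lies in $[x(1-p)/p,\,1-p)$, and the remaining $d-2$ points lie in $(t_0,1]$ but avoid $[1-pt_0/(1-p),\,1-x)$. The allowed set has length $1+x-t_0/(1-p)$.
\end{itemize}
Integrating $(d-1)(1+x-t_0/(1-p))^{d-2}$ over $t_0$, we find that $1-T$ has density
\[
\varphi_d(x)=d\Bigl(p\,x^{d-1}+(1-p)\bigl(1-\tfrac{1-p}{p}x\bigr)^{d-1}\Bigr)\qquad\text{on }[0,p].
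\]
Its total mass is $p^{d+1}+p(1-p^d)=p$. The integral of $x^{i-1}\varphi_d(x)$ is $p^i/i$ for $d=1$ and $\frac{p^i}{i}(1+\frac{i-1}{i+1}(2p-1))$ for $d=2$. Both are at most $\mu_i(p)$.

For $d\ge3$, the function $f=\varphi_d-\varphi_2$ is convex, has integral zero, and satisfies $f(p)=dp^{d-1}-2p\le0$. So for some $x_0$ it is positive on $[0,x_0)$ and nonpositive on $[x_0,p]$. Hence $\int x^{i-1}f=\int(x^{i-1}-x_0^{i-1})f\le0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Write $\theta_i=\theta(v_i)$, so that $\theta_1\le\dots\le\theta_\ell$. Let $T_i$ be the time defined in Lemma~\ref{lem:rule} for the followers of $i$ and $p=p(v_i)$. If $i$ has no follower, let $T_i=\infty$. Then $T_i$ is independent of $t_1,\dots,t_i$, and $T_i\ge1-p(v_i)\ge\theta_i$. Every follower of $i$ has weight at least $x_i$.

Let $\ALG_i$ be the weight accepted by the variant of the algorithm that may accept only while the leader is in $\{1,\dots,i\}$. Thus $\ALG_\ell=\ALG$. Element $2$ is a follower of element $1$, so
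\[
\E[\ALG_1]\ge(1-\theta_1)w_1+\theta_1p(v_1)x_1.
\]
Variants $i-1$ and $i$ differ only if variant $i$ accepts while $i$ is the leader. This can happen in two ways.
\begin{itemize}
\item Element $i$ is the first of $1,\dots,i$ to arrive, and $t_i\ge\theta_i$. This has probability $a_i(v_i)$, and then $\ALG_i=w_i$.
\item We have $t_i<\theta_i$, and all of $1,\dots,i-1$ arrive after $T_i$. This has probability $\theta_i\E[(1-T_i)_+^{i-1}]\le b_i(v_i)$, and then $\ALG_i\ge x_i$.
\end{itemize}
In both cases, elements $1,\dots,i-1$ arrive after time $\theta_i$ in uniformly random order. Variant $i-1$ accepts the first of them and gets $\bar w_{i-1}\ge w_i\ge x_i$ in expectation. So $\E[\ALG_{i-1}-\ALG_i]$ is at most the $i$-th summand. Summing over $i$ proves the claim.
\end{proof}

To combine the lemmas, we replace $a_i$ and $b_i$ by chords. Put $\Delta_i=a_i(1)-a_i(0)$, $\beta_i=b_i(1)$ and $\gamma_i=b_i(2)$. Then
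\begin{equation}\label{eq:chords}
\begin{aligned}
a_i(v)&\le a_i(0)+\Delta_iv,& b_i(v)&\le\beta_iv&&\text{for }0\le v\le1,\\
a_i(v)&=a_i(1),& b_i(v)&\le\beta_i+(\gamma_i-\beta_i)\min(v-1,1)&&\text{for }v\ge1.
\end{aligned}
\end{equation}
Indeed, $a_i$ is convex on $[0,1]$ and $b_i$ is convex on $[1,2]$. On $(0,1]$, the quotient $b_i(v)/v$ is the product of $\theta(v)v(6-v)^2/81$ and $\mu_i(p(v))/p(v)^2$, and both factors are nondecreasing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell=1$, we accept $w_1$ with probability $1-\theta(v_1)\ge0.65$. So let $\ell\ge2$.

If $c=0$, then $w_1=w_2$ and $x_i=w_i$. By Lemma~\ref{lem:regret} and by Lemma~\ref{lem:tail}(i) applied to the weights, the regret is at most $(0.288/3+0.254)w_1=0.35\,w_1$.

Otherwise scale so that $c=1$. Write $u=v_1$ and $v=v_2$, so that $(u-1)_+\le v\le u$. Let $\hat r$ be $r_2$ with $a_2$ and $b_2$ replaced by their bounds in \eqref{eq:chords}. The relevant constants are
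\[
a_2(0)=0.21125,\quad a_2(1)=0.253472,\quad\beta_2=0.04609\ldots,\quad\gamma_2=0.07111\ldots
\]
By Lemmas~\ref{lem:regret} and~\ref{lem:tail}(ii), the regret is at most
\[
\Phi=F(u)+\hat r(u,v)+W\bigl(\tfrac{u+v}2\bigr),\qquad\text{where } F(u)=\theta(u)\bigl(1+u-p(u)\max(1,u)\bigr).
\]
We must show that $\Phi\le0.35(1+u)$.

The function $\Phi$ is continuous and decreasing in $v$. For $v<1$, using $u\le v+1$, we have
\[
\partial_v\hat r=-a_2(0)+\Delta_2(u-2v)+\beta_2u<-0.11,
\]
while the last term of $\Phi$ has slope at most $0.076$. For $v>1$ we have $\partial_v\hat r\le-a_2(1)+2(\gamma_2-\beta_2)<-0.2$, while the last term has slope at most $0.127$. So we may take $v=(u-1)_+$.

\emph{Case $0\le u\le1$.} Here $F(u)=0.35+0.066u-u(1-u)(0.102-0.062u)/9$. Therefore
\[
\Phi\le0.35+(0.066+0.21125+0.0725)u\le0.35(1+u).
\]

\emph{Case $1\le u\le2$.} Here $F(u)=0.416+0.096v-0.032v^2$ and $\hat r=a_2(0)+\Delta_2v+\beta_2v(1+v)$, and the last term is linear. As $\beta_2>0.032$, the sum is convex in $u$. The endpoint $u=1$ is covered above, and at $u=2$,
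\[
\Phi=0.48+0.253472+2\beta_2+0.224<1.05.
\]

\emph{Case $2\le u\le3$.} Here $F(u)=0.288+0.096u$ and $\Phi$ is linear in $u$. At $u=3$,
\[
\Phi=0.576+0.253472+2\gamma_2+0.42<1.4.
\]

\emph{Case $u\ge3$.} Here $\hat r$ is constant and $\Phi$ has slope $0.096+0.254=0.35$.
\end{proof}

Theorem~\ref{thm:main} only needs two inequalities for $c$, so it extends to inexact gaps. The following improves the guarantee $0.4\,w_1-2\varepsilon$ of \cite{BS}.

\begin{corollary}
Given $\varepsilon$ and $\tilde c$ with $|\tilde c-(w_1-w_k)|\le\varepsilon$ for some unknown $k\ge2$, one can achieve $\E[\ALG]\ge0.65\,w_1-0.7\,\varepsilon$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} with $c=\tilde c+\varepsilon$ on the weights $w_i+2\varepsilon$. Since $w_1-w_2\le c\le w_1+2\varepsilon$, the expected original weight is at least $0.65(w_1+2\varepsilon)-2\varepsilon$.
\end{proof}

\section{Approaching the Optimal Ratio}\label{sec:lp}

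Suppose the algorithm knows that $c=w_1-w_k$ for some $k\in K$. The set $K$ is either a singleton (known index) or $\{2,3,\dots\}$ (unknown index). Let $\kappa=\min K$.

\begin{theorem}\label{thm:lp}
For every integer $m\ge2$ there is an explicit linear program of size $2^{\mathrm{poly}(\kappa,m)}$, depending only on $K$, $m$ and whether $c=0$, whose value $\lambda$ has the following properties.
\begin{itemize}
\item[(i)] No algorithm has competitive ratio above $\lambda$, even if it knows $n$.
\item[(ii)] An optimal solution yields a randomized $(\lambda-6/m)$-competitive algorithm that does not know $n$.
\end{itemize}
\end{theorem}

The program describes a finite game. Put $G_0=\max(\kappa,m^2)$, $G_1=m^2G_0$ and $N=2mG_1^2$.

First let $c>0$. A \emph{low label} is an integer in $[0,m^3+m^2)$. A \emph{high label} is a pair $(b,r)$ consisting of a \emph{block} $b\in\mathbb R$ and an \emph{offset} $r\in\{0,\dots,m^2-1\}$. High labels are ordered lexicographically and exceed all low labels. A multiset of labels $x_1\ge\dots\ge x_N$ is \emph{valid} if, for some $k\in K$, either $x_1$ and $x_k$ are low and differ by $m$, or they are high, share a block, and have offsets that differ by $m$.

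For $c=0$, the only low label is $0$ and the only offset is $0$. A multiset is then valid if $x_1=x_\kappa$ and this label is high.

The labels of a valid multiset are shown in random order, and the player may stop at one of them. If $x_1$ is low, stopping at $x$ pays $x/x_1$. If $x_1$ is high, it pays $1$ when $x$ is in the block of $x_1$, and $0$ otherwise. The player sees only the \emph{history}: the sequence so far, with each block replaced by its rank among the distinct blocks seen so far. There are $2^{\mathrm{poly}(\kappa,m)}$ histories.

The program has a variable $\pi_h\ge0$ for each history $h$. It is the probability of stopping at the last label of $h$ when the sequence begins with $h$. For an ordering $\sigma$ of a valid multiset, let $h(\sigma,j)$ be the history after $j$ labels, and let $\mathrm{pay}(\sigma,j)$ be the payoff of the $j$-th label. The program maximizes $\lambda$ subject to the following constraints for every valid multiset, up to order-preserving renaming of blocks:
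\[
\sum_{j=1}^N\pi_{h(\sigma,j)}\le1\quad\text{for all }\sigma,\qquad\qquad
\E_\sigma\Bigl[\sum_{j=1}^N\pi_{h(\sigma,j)}\,\mathrm{pay}(\sigma,j)\Bigr]\ge\lambda.
\]
A solution gives a strategy with expected payoff at least $\lambda$. On reaching $h$, it stops with probability $\pi_h/(1-\sum_{h'}\pi_{h'})$, where $h'$ ranges over the earlier histories.

\begin{proof}[Proof of Theorem~\ref{thm:lp}(i)]
Take a $\rho$-competitive algorithm for $n=N$. By scaling, we may assume $c\in\{0,m\}$. We run it on sequences of weights by supplying sorted uniform arrival times. Its probability of stopping at step $j$ then depends only on the first $j$ weights. Fix a large $M$ and a small $\eta>0$. Give the low label $x$ the weight $x$. For a positive integer $b$, give $(b,r)$ the weight $M^b+r$. Valid multisets become instances that agree with the advice, and each ratio $w_j/w_1$ is at most the corresponding payoff plus $O(m^3/M)$.

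Let $A$ be a set of $N$ positive integers. Realize each history $h$ by using the smallest elements of $A$ as its blocks. Let $\pi^A_h$ be the probability that the algorithm stops at the last label, rounded down to a multiple of $\eta$. Color $A$ by the vector $(\pi_h^A)_h$.

Ramsey's theorem states that, for any finite coloring of the $N$-subsets of an infinite set, some infinite subset has all its $N$-subsets of one color. Let $H$ be such a subset and $\pi$ its color. Every set of at most $N$ elements of $H$ is an initial segment of an $N$-subset of $H$. So whenever $h$ is realized with blocks from $H$, the stopping probability lies in $[\pi_h,\pi_h+\eta]$. Realizing all valid multisets in $H$ shows that $\pi$ is feasible with value at least $\rho-N\eta-O(m^3/M)$. Now let $\eta\to0$ and $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}(ii)]
Let $\delta=1/(mG_0)$. The algorithm first adds $G_1$ elements of weight zero with independent uniform arrival times, and treats them like real elements. It then works as follows.
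\begin{enumerate}
\item \emph{Labels.} If $c=0$, weight $0$ gets label $0$ and weight $w>0$ gets label $(w,0)$. If $c>0$, round $w$ to $\hat w=\lfloor mw/c\rfloor$, and draw one uniform integer $Y\in[m^3,m^3+m^2)$. An integer $x<Y$ gets the low label $x$. The integer $Y+bm^2+r$, with $b\ge0$ and $0\le r<m^2$, gets the label $(b,r)$.
\item \emph{Sampling.} Observe until time $\delta$. Afterwards, \emph{keep} only the elements that are better than all observed ones. These are the best $G$ elements, for a random number $G$.
\item \emph{Phantoms.} If $c>0$, let $z$ be the largest rounded weight observed, or $0$ if there is none. Create $m+1$ \emph{phantoms} with rounded weights $(z-j)_+$ for $j=0,\dots,m$, and give them independent uniform times in $(\delta,1]$.
\item \emph{Play.} Split $(\delta,1]$ into $N$ equal slots. For each slot, show the optimal strategy the label of the kept element or phantom that arrives in it, or the label $0$ if the slot ends empty. Give up if a slot receives a second arrival. If the strategy stops at a kept element, accept it. If it stops at a phantom, accept the next kept element.
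\end{enumerate}

We have $\Pr[G<G_0]\le G_0\delta=1/m$ and $\Pr[G\ge G_1]\le e^{-m}\le1/m$. For $c>0$, rounding gives $\hat w_1-\hat w_k=m$ exactly, and some boundary $Y+bm^2$ falls in $(\hat w_k,\hat w_1]$ with probability at most $1/m$. Condition on values of $G$ and $Y$ for which none of these three events occurs.

The labels of the kept elements and phantoms, padded with zeros to size $N$, now form a fixed multiset. We claim that it is valid. This is clear if $c=0$ or $k\le G$, because no phantom exceeds a kept element. Otherwise $k>G\ge\kappa$, so the index is unknown. In this case $z-m\le\hat w_1-m=\hat w_k\le z$, and a phantom supplies the required label.

The at most $2G_1$ kept elements and phantoms have independent uniform times in $(\delta,1]$. Two of them share a slot with probability at most $2G_1^2/N=1/m$. If none do, the strategy sees a uniformly random ordering and earns at least $\lambda$ in expectation. Replacing a phantom by a kept element does not lower the payoff. The replacement can fail only if the last of these arrivals is a phantom, which has probability at most $(m+1)/(G+m+1)\le1/m$. Altogether, the accepted element has expected payoff at least $\lambda-5/m$.

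Finally, every element has $w/w_1\ge\frac m{m+1}\cdot\text{payoff}$. For $c=0$ this is immediate. If $c>0$ and $x_1$ is low, it follows from $w/w_1\ge\hat w/(\hat w_1+1)$ and $\hat w_1\ge m$. If $x_1$ is high, it holds because blocks have length $m^2$ and start at $m^3$ or later. This costs at most another $1/m$.
\end{proof}

\section{An Explicit Hardness Result}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For $k=2$ and any $c>0$, no randomized algorithm is $0.721$-competitive, even if it knows $k$ and $n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lp}, knowing $n$ does not change the supremum of the achievable ratios. So consider a $\rho$-competitive algorithm that does not know $n$, and scale so that $c=1$. For large $M$, we use the four instances
\[
I_1=(1,0),\quad I_2=(2,1,0),\quad I_3=(3,2,1,0),\quad J=(M+1,M,3,2,1,0).
\]
Let $E_y$ be the expected weight accepted on $I_y$. Let $Q$ be the probability that, on $J$, one of the weights $1,2,3$ is accepted before either large weight arrives. Then $E_y\ge\rho y$ and $\rho\le1-Q+3/M$. Hence
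\begin{equation}\label{eq:Z}
Z:=2E_1+E_2+E_3-3Q\ \ge\ 10\rho-3-9/M.
\end{equation}

To bound $Z$ from above, fix the algorithm's random bits and the arrival time of the weight $0$. Consider a history in which the nonzero weights seen form the set $S\subseteq\{1,2,3\}$, and the last of them is $x$ and arrives at time $1-u$. This history has density $u^{y-|S|}$ under $I_y$ if $y\ge\max S$, and density $u^{5-|S|}$ under $J$. So $Z$ is the integral of
\[
g(S,x,u)=x\sum_{y=\max S}^3\omega_yu^{y-|S|}-3u^{5-|S|},\qquad(\omega_1,\omega_2,\omega_3)=(2,1,1),
\]
over the histories at which the algorithm stops. Backward induction on $|S|$ gives $Z\le C_\emptyset(1)$, where
\[
C_S(u)=\sum_{x\in\{1,2,3\}\setminus S}\int_0^u\max\bigl(g(S\cup\{x\},x,v),\,C_{S\cup\{x\}}(v)\bigr)\,dv.
\]
Put $e_j(u)=\int_0^u(3v^2-j)_+\,dv$. Since $C_{123}=0$, we get
\[
C_{12}=3u-u^3,\qquad C_{13}=2u-u^3+e_2,\qquad C_{23}=u-u^3+e_1.
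\]
Next put $f_1(u)=(2u^3-u)_+$, $f_2(u)=(2u^3+u-2)_+$ and $B(u)=\int_0^u(1-2v-2v^3)_+\,dv$. Then
\begin{align*}
C_3'&=\max(2u-3u^3,C_{23})+\max(u-3u^3,C_{13})\le4u-4u^3+f_1+e_1+e_2,\\
C_2'&=\max(3u-3u^3,C_{23})+\max(1+u-3u^3,C_{12})\le6u-4u^3+B'+e_1,\\
C_1'&=\max(3u-3u^3,C_{13})+\max(2+2u-3u^3,C_{12})\le2+5u-6u^3+f_1+f_2+e_2.
\end{align*}
We integrate these bounds and move the nonnegative terms that involve $e_j$ or $f_j$ out of the maxima. This gives
\begin{align*}
C_\emptyset(1)\le{}&\int_0^1\max(3u^2-3u^4,\ 2u^2-u^4)\,du\\
&+\int_0^1\max(2u+2u^2-3u^4,\ 3u^2-u^4+B(u))\,du\\
&+\int_0^1\max(2+u+u^2-3u^4,\ 2u+\tfrac52u^2-\tfrac32u^4)\,du\\
&+\int_0^1(1-u)(2f_1+f_2+2e_1+2e_2)\,du.
\end{align*}
We have $B(u)\le u$, and $B(u)=0.22806\ldots$ for $u\ge0.424$. In each maximum, the first entry is the larger one up to a single crossing point. These points are $0.7071\ldots$, $0.7749\ldots$ and $0.7380\ldots$, and the three integrals are at most $0.5139$, $1.1850$ and $2.4704$. The four parts of the last integral are at most $0.0224$, $0.0043$, $0.0106$ and $0.0005$. So $Z\le4.208$. Letting $M\to\infty$ in \eqref{eq:Z} gives $\rho\le0.7208$.
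\end{proof}

\section{Conclusion and Future Directions}

A single additive gap guarantees a ratio of $0.65$ but not $0.721$, and the optimal ratio can be computed and attained up to any $\varepsilon$. Its exact value remains open. A much smaller version of the program in Section~\ref{sec:lp} might determine further digits. We also do not know whether $k=2$ is the hardest index, or whether knowing $k$ improves the worst case over all indices.

\appendix
\section{Proof of Lemma~\ref{lem:tail}}\label{app}

Set $v_i=0$ for $i>\ell$ and extend the sums to all $i\ge3$. This only adds nonnegative terms. Write $s=\bar v_2$. For any nonnegative summable sequence $(A_i)$, collecting coefficients gives
\begin{equation}\label{eq:collect}
\sum_{i\ge3}A_i(\bar v_{i-1}-v_i)=s\sum_{i\ge3}\frac{2A_i}{i-1}-\sum_{i\ge3}\Bigl(A_i-\sum_{j>i}\frac{A_j}{j-1}\Bigr)v_i.
\end{equation}
For $A_i=(1-\theta)^i/i$, the coefficient of $s$ is $L(\theta)=1-\theta^2+2\theta\ln\theta$, and the bracket equals $\theta\sum_{j\ge i}(1-\theta)^j/j$. Let $q_i$ be this bracket for $\theta=0.35$. We have $L(0.35)<0.14263$ and $L(0.288)<0.20006$. For $m\ge0$, define the convex nondecreasing functions
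\[
d_i(m)=\begin{cases}\bigl((\Delta_i+\beta_i)m-q_i\bigr)_+^2/(4\Delta_i)&3\le i\le8,\\ \Delta_im^2/4+\beta_im&i\ge9,\end{cases}
\qquad D(m)=\sum_{i\ge4}d_i(m).
\]
The following values are correct to within $10^{-5}$.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$i$&3&4&5&6&7&8\\
\midrule
$\Delta_i$&.02877&.01962&.01339&.00914&.00625&.00427\\
$\beta_i$&.01738&.00732&.00327&.00152&.00073&.00035\\
$\gamma_i$&.03319&.01707&.00927&.00522&.00301&.00177\\
$q_i$&.06600&.03396&.01834&.01022&.00582&.00337\\
$d_i(1/2)$&0&0&0&0&0&0\\
$d_i(3/2)$&.00009&.00053&.00083&.00091&.00086&.00075\\
$d_i(5/2)$&.02118&.01420&.01015&.00740&.00540&.00394\\
\bottomrule
\end{tabular}
\end{center}
The logarithmic series gives $\sum_{i\ge9}\Delta_i<0.00931$. From $\beta_{i+1}\le\frac59\beta_i$ and $\gamma_{i+1}\le\frac23\gamma_i$ we get $\sum_{i\ge9}\beta_i<0.00045$ and $\sum_{i\ge9}\gamma_i<0.0036$. Consequently,
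\begin{equation}\label{eq:D}
D(\tfrac12)<0.001,\qquad D(\tfrac32)<0.0099,\qquad D(\tfrac52)<0.057,\qquad\sum_{i\ge3}\frac{2\gamma_i}{i-1}<0.0538.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:tail}(i)]
Take $A_i=a_i(2)+\gamma_i$ in \eqref{eq:collect}. Since $iA_i$ is decreasing,
\[
\sum_{j>i}\frac{A_j}{j-1}\le iA_i\sum_{j>i}\frac1{j(j-1)}=A_i.
\]
So all brackets are nonnegative, and the sum is at most $(L(0.288)+0.0538)s\le0.254\,s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}(ii)]
Let $R=\sum_{i\ge3}r_i(\bar v_{i-1},v_i)$. Applying \eqref{eq:collect} with $A_i=a_i(0)$ gives
\[
R=L(0.35)\,s+\sum_{i\ge3}\psi_i(\bar v_{i-1},v_i),
\]
where
\[
\psi_i(m,v)=(a_i(v)-a_i(0))(m-v)+b_i(v)\bigl(m-(v-1)_+\bigr)-q_iv.
\]
We claim that $\psi_i(m,v)\le d_i(m)$ for $0\le v\le m\le5/2$. For $v\le1$, \eqref{eq:chords} gives
\[
\psi_i(m,v)\le v\bigl((\Delta_i+\beta_i)m-q_i-\Delta_iv\bigr)\le d_i(m).
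\]
For $v\ge1$, it gives
\begin{equation}\label{eq:slope}
\psi_i(m,v)\le\psi_i(m,1)-\sigma_i(v-1),\qquad\text{where }\sigma_i=\Delta_i+q_i-\tfrac52(\gamma_i-\beta_i).
\end{equation}
The table shows that $\sigma_i>0$ for $i\le8$, and that $\sigma_3>0.055$. For $i\ge9$,
\[
\frac{\Delta_i}{a_i(1)}\ge1-\Bigl(\frac{0.65}{0.712}\Bigr)^9>0.55
\qquad\text{and}\qquad
\frac{\gamma_i}{a_i(1)}\le0.384\Bigl(\frac{2/3}{0.712}\Bigr)^9<0.22,
\]
so again $\sigma_i>0$. This proves the claim.

\emph{Case $s\le3/2$.} Since $\bar v_{i-1}\le s$, we have $R\le0.14263\,s+d_3(s)+D(s)$. This bound is convex in $s$. By the table and \eqref{eq:D}, it is at most $W(s)$ at $s=0,\frac12,\frac32$, and hence on the whole interval.

\emph{Case $3/2\le s\le5/2$.} If $v_3\le3/2$, then $\bar v_{i-1}\le(4s+3)/6$ for all $i\ge4$. If $v_3>3/2$, then \eqref{eq:slope} gives $\psi_3(s,v_3)\le d_3(5/2)-\sigma_3/2<0$. In either case,
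\[
R\le0.14263\,s+\max\Bigl(d_3(s)+D\bigl(\tfrac{4s+3}6\bigr),\ D(s)\Bigr).
\]
This bound is convex and agrees with the previous one at $s=3/2$. Convexity of $D$ gives $D(\frac{13}6)\le\frac13D(\frac32)+\frac23D(\frac52)<0.0413$. So at $s=5/2$ the bound is at most $0.3566+0.0212+0.0413<0.42$.

\emph{Case $s>5/2$.} The sum $R$ depends on $v_1$ and $v_2$ only through $s$, so we may take $v_1=v_2=s$. Write $v_i=\min(v_i,5/2)+y_i$. Then $(y_i)$ is nonnegative and nonincreasing, and $\bar y_2=s-5/2$. Note that
\[
r_i(m,v)=(a_i(v)+b_i(v))(m-v)+b_i(v)\min(v,1),
\]
and that truncation at $5/2$ changes none of $a_i(v_i)$, $b_i(v_i)$ and $\min(v_i,1)$. Also, $a_i(v)+b_i(v)\le a_i(2)+b_i(2)$ by \eqref{eq:chords}. Applying the previous case to the truncated sequence and part (i) to $(y_i)$, we obtain
\[
R\le W(\tfrac52)+\sum_{i\ge3}(a_i(2)+b_i(2))(\bar y_{i-1}-y_i)\le W(\tfrac52)+0.254\,(s-\tfrac52)=W(s).\qedhere
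\]
\end{proof}

\end{document}
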